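\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\pf}{\noindent{\bf Proof.} }
\begin{document}

\centerline{\Large\bf Integral tests for the Brownian convex hull}
\medskip
\centerline{\Large\bf and for the random walk on the 2-dimensional comb}

\bigskip\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\bf Abstract}

\medskip\noindent
We determine the upper and lower classes of all monotone functionals of the convex hull $H_t$ of a $d$-dimensional Wiener process. Let $\cK_t$ be an increasing family of classes of convex sets, each closed under taking convex subsets. Then $H_t\in\cK_t$ for arbitrarily large $t$ if and only if $\int^\infty \EE(r(H_t)^{-2};H_t\in\cK_t)\,dt=\infty$, where $r$ is the inradius. Also, $H_t\notin\cK_t$ for arbitrarily large $t$ if and only if $\int^\infty p(t)\log(e/p(t))\,dt/t=\infty$, where $p(t)=\PP(H_t\notin\cK_t)$. No regularity is assumed. The tests of Kolmogorov, Chung and Hirsch are one-dimensional special cases. The two tests also hold for random walks with more than two moments, and for the bounding rectangle of the simple random walk on the 2-dimensional comb. In particular, we solve the problem of Cs\'aki, Cs\"org\H o, F\"oldes and R\'ev\'esz on the joint Hirsch type behaviour of the coordinates, both for the comb and for the planar Wiener process.

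\section{Introduction and main results}

In its first $n$ steps a simple symmetric random walk on $\mathbb Z$ visits an interval whose length is usually of order $n^{1/2}$. Three classical integral tests tell how long, how short and how lopsided this interval becomes at exceptional times. They are due, respectively, to Kolmogorov, Petrovsky and Erd\H os (see \cite{ER}), to Chung \cite{CH} and to Hirsch \cite{HI}. We state them for a standard Wiener process $W$. Throughout, ``i.o.'' means ``for an unbounded set of times''.

\medskip\noindent
{\bf Theorem A} {\it Let $\varphi>0$ be non-decreasing, and let $\beta>0$ be non-increasing with $t^{1/2}\beta(t)$ non-decreasing. Each of the events
$$
\max_{s\le t}W(s)>t^{1/2}\varphi(t),\qquad
\max_{s\le t}|W(s)|\le t^{1/2}\beta(t),\qquad
\max_{s\le t}W(s)\le t^{1/2}\beta(t)
$$
occurs i.o. with probability $0$ or $1$ according as the corresponding integral
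$$
\int_1^\infty\varphi(t)e^{-\varphi^2(t)/2}\frac{dt}t,\qquad
\int_1^\infty\beta^{-2}(t)e^{-\pi^2/(8\beta^2(t))}\frac{dt}t,\qquad
\int_1^\infty\beta(t)\frac{dt}t
$$
converges or diverges.}

\medskip
Cs\'aki \cite{CS} combined the last two into a joint test for the maximum and the minimum of $W$.

The comb $\mathbb C^2$ is the subgraph of $\mathbb Z^2$ formed by all vertical edges and the edges of the $x$-axis. Let $\mathbf C(n)=(C_1(n),C_2(n))$ be the simple random walk on it, started at the origin. Bertacchi \cite{BE} found its scaling limit, and Cs\'aki, Cs\"org\H o, F\"oldes and R\'ev\'esz \cite{CCFR} proved the following strong approximation.

\medskip\noindent
{\bf Theorem B} {\it The walk $\mathbf C$ can be coupled with independent standard Wiener processes $W_1,W_2$ so that, for every $\varepsilon>0$,
$$
n^{-1/4}|C_1(n)-W_1(\eta_2(0,n))|+n^{-1/2}|C_2(n)-W_2(n)|=O(n^{-1/8+\varepsilon})\quad a.s.
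$$
Here $\eta_2(0,\cdot)$ is the local time of $W_2$ at zero.}

\medskip
Building also on Nane \cite{NA} (see Bertoin \cite{BER} for related results), they obtained the lower classes of each coordinate.

\medskip\noindent
{\bf Theorem C} {\it Let $\beta_n>0$ be non-increasing. Each of the events $\max_{k\le n}C_1(k)\le n^{1/4}\beta_n$ and $\max_{k\le n}C_2(k)\le n^{1/2}\beta_n$ occurs i.o. with probability $0$ or $1$ according as $\sum\beta_n/n$ converges or diverges. For the event $\max_{k\le n}|C_1(k)|\le n^{1/4}\beta_n$ the series is $\sum\beta_n^2/n$.}

\medskip
At the end of Section 1 of \cite{CCFR} the joint behaviour of the two coordinates is posed as an open problem, with the remark that it may be open for the planar Wiener process too.

All these questions concern the size and shape of the convex set spanned by the path. For functionals of the Brownian convex hull, laws of the iterated logarithm go back to L\'evy \cite{LE} and Khoshnevisan \cite{KH}; see also Kuelbs and Ledoux \cite{KL} and Cygan et al.\ \cite{CSSW}. Such laws give the first order of growth. Exact integral tests are usually derived for one functional at a time, from sharp information on its distribution. We show that two tests cover all monotone functionals at once, singly or jointly.

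We treat two cases in parallel.

\medskip\noindent
{\bf Case (W).} $Z$ is a standard Wiener process in $\mathbb R^d$, $d\ge1$. The space $\cB$ consists of all compact convex sets containing the origin. For $K\in\cB$, $r(K)$ is the largest radius of a ball, with any centre, contained in $K$.

\medskip\noindent
{\bf Case (C).} $Z(t)=(W_1(\eta_2(0,t)),W_2(t))$. The space $\cB$ consists of all rectangles $K=[-a,a']\times[-b,b']$ with $a,a',b,b'\ge0$, and $r(K)=\max(b,b')$.

\medskip
We give $\cB$ the Hausdorff metric. Let $\langle A\rangle$ be the smallest member of $\cB$ containing a compact set $A$, write $Z[s,t]=\{Z(u):s\le u\le t\}$, and put
$$H_t=\langle Z[0,t]\rangle.$$
A Borel class $\cK\subset\cB$ is {\it hereditary} if $K\in\cK$, $K'\in\cB$ and $K'\subset K$ imply $K'\in\cK$. A family $(\cK_t)_{t\ge1}$ of hereditary classes is {\it admissible} if $\cK_s\subset\cK_t$ for $s\le t$ and $\{(t,K):K\in\cK_t\}$ is a Borel set. The typical example is
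$$\cK_t=\{K:\ \Phi_i(K)\le f_i(t),\ i=1,2,\ldots\},$$
where the $\Phi_i$ are Borel functionals, non-decreasing under inclusion, and the $f_i$ are non-decreasing functions.

Earlier results are labelled by letters, and new ones by numbers. The first theorem gives the lower classes.

\begin{thm}
In both cases, for every admissible family, $\PP(H_t\in\cK_t\ {\rm i.o.})$ is $0$ or $1$ according as
\begin{equation}\label{low}
\int_1^\infty\EE\bigl(r(H_t)^{-2};\,H_t\in\cK_t\bigr)\,dt
\end{equation}
converges or diverges.
\end{thm}

Thus the first moment decides every such problem, once time is measured by the clock $r(H_t)^{-2}dt$. For the upper classes only the probabilities of the events are needed.

\begin{thm}
In both cases, for every admissible family, $\PP(H_t\notin\cK_t\ {\rm i.o.})$ is $0$ or $1$ according as
\begin{equation}\label{up}
\int_1^\infty p(t)\log\frac e{p(t)}\,\frac{dt}t,\qquad p(t)=\PP(H_t\notin\cK_t),
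\end{equation}
converges or diverges. The integrand is $0$ where $p(t)=0$.
\end{thm}

Both tests carry over to random walks.

\begin{thm}
In case {\rm (W)}, let $S(n)$ be a random walk in $\mathbb R^d$ started at the origin, whose i.i.d. steps have mean zero, identity covariance and a finite moment of some order greater than $2$. In case {\rm (C)}, let $S(n)=\mathbf C(n)$. Put $\widehat H_n=\langle\{S(0),\ldots,S(n)\}\rangle$. For every admissible family, $\PP(\widehat H_n\in\cK_n\ {\rm i.o.})$ is $0$ or $1$ according as \eqref{low} converges or diverges, and $\PP(\widehat H_n\notin\cK_n\ {\rm i.o.})$ is $0$ or $1$ according as \eqref{up} converges or diverges.
\end{thm}

We turn to explicit consequences. We say that an event {\it obeys the test} given by an integral or a series if it occurs i.o. with probability $0$ in the case of convergence and $1$ in the case of divergence. The first three corollaries concern case (W), with $Z=(Z_1,\ldots,Z_d)$. By Theorem 1.3 they hold for random walks as well.

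\begin{corollary}
Let $a_i,b_i:[1,\infty)\to(0,\infty]$ be non-decreasing, and put $l_i=a_i+b_i$. The event $\{-a_i(t)\le Z_i(s)\le b_i(t)$ for all $s\le t$ and $i\le d\}$ obeys the test
$$
\int_1^\infty\Bigl(\frac1t+\sum_{i=1}^d\frac1{l_i^2(t)}\Bigr)
\prod_{i=1}^d\frac{\min(a_i(t),b_i(t),t^{1/2})}{\min(l_i(t),t^{1/2})}
\exp\Bigl(-\frac{\pi^2t}{2l_i^2(t)}\Bigr)\,dt.
$$
In particular, if $0<\beta_i\le1$ and the functions $t^{1/2}\beta_i(t)$ are non-decreasing, the event $\{\max_{s\le t}Z_i(s)\le t^{1/2}\beta_i(t),\ i\le d\}$ obeys the test $\int_1^\infty\beta_1(t)\cdots\beta_d(t)\,dt/t$.
\end{corollary}

If Hirsch's question is asked in all directions at once, a logarithm appears.

\begin{corollary}
Let $d=2$ and $0<\beta\le1$, with $t^{1/2}\beta(t)$ non-decreasing. The event $\{\min_{|v|=1}\max_{s\le t}v\cdot Z(s)\le t^{1/2}\beta(t)\}$ obeys the test $\int_1^\infty\beta(t)\log(e/\beta(t))\,dt/t$.
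\end{corollary}

The next result applies to the diameter, the width, the inradius, and the $k$-th root of the $k$-th intrinsic volume, $1\le k\le d$.

\begin{corollary}
Let $\Phi:\cB\to[0,\infty)$ be Borel and non-decreasing, with $\Phi(aK)=a\Phi(K)$ for $a>0$ and $\Phi\ge cr$ for some $c>0$. Let $0<\beta\le1\le\varphi$, with $t^{1/2}\beta(t)$ and $t^{1/2}\varphi(t)$ non-decreasing. The events $\{\Phi(H_t)\le t^{1/2}\beta(t)\}$ and $\{\Phi(H_t)>t^{1/2}\varphi(t)\}$ obey the respective tests
$$
\int_1^\infty\beta^{-2}(t)\,\PP(\Phi(H_1)\le\beta(t))\frac{dt}t,\qquad
\int_1^\infty\varphi^{2}(t)\,\PP(\Phi(H_1)>\varphi(t))\frac{dt}t.
$$
\end{corollary}

For the comb, the answer to the problem of \cite{CCFR} is as follows.

\begin{corollary}
Let $a_n,b_n>0$ be non-decreasing. Put $\alpha_n=a_nn^{-1/4}$ and $\beta_n=\min(1,b_nn^{-1/2})$.

{\rm (i)} The event $\{\max_{k\le n}C_1(k)\le a_n,\ \max_{k\le n}C_2(k)\le b_n\}$ obeys the test
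$$\sum_n\min(\beta_n,\alpha_n\beta_n^{1/2})/n.$$

{\rm (ii)} The event $\{\max_{k\le n}|C_1(k)|\le a_n,\ \max_{k\le n}C_2(k)\le b_n\}$ obeys the test
$$\sum_n\min(\beta_n,\alpha_n^2)/n.$$
\end{corollary}

For example, take $\alpha_n=(\log n)^{-u}$ and $\beta_n=(\log n)^{-v}$ for large $n$, with $u,v\ge0$. The event in (i) occurs i.o. exactly when $v\le1$ and $u+v/2\le1$. For the planar Wiener process the corresponding condition is $u+v\le1$.

By Theorem C, $\max_{k\le n}|C_1(k)|$ has no Chung type law of its own. Jointly with the second coordinate it has one.

\begin{corollary}
Let $\alpha,\beta>0$. The event
$$
\max_{k\le n}|C_1(k)|\le\alpha\Bigl(\frac n{\log\log n}\Bigr)^{1/4},\qquad
\max_{k\le n}|C_2(k)|\le\beta\Bigl(\frac n{\log\log n}\Bigr)^{1/2}
$$
occurs i.o. with probability $1$ if $\sqrt2\,\beta+\arctan(8\sqrt2\,\alpha^2/\pi^2)\ge\pi$, and with probability $0$ otherwise.
\end{corollary}

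For a general class the probabilities cannot be computed. We compare them at different times instead, by path transformations that preserve, shrink or enlarge the hull. One of these, Lemma 2.2, is modelled on Kesten's pattern argument for self-avoiding walks \cite{KE}. The idea of stating an exact test in terms of an unknown probability appears in Talagrand's work on fractional Brownian motion \cite{TA}.

Section 2 contains the tools common to both tests. Theorems 1.1--1.3 are proved in Sections 3--5, and the corollaries in Section 6.

\section{Preliminaries}

We quote three results. The first is a weak form of a theorem of Einmahl \cite{EI}.

\medskip\noindent
{\bf Theorem D} {\it In case {\rm (W)}, the walk of Theorem {\rm 1.3} can be coupled with $Z$ so that $|S(n)-Z(n)|=O(n^{1/2-\kappa})$ a.s., for some $\kappa>0$.}

\medskip
The second is a path decomposition of Williams \cite{WI}, together with the hitting time law of the Bessel process (see \cite{BS}).

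\medskip\noindent
{\bf Theorem E} {\it Let $\theta$ be the first time at which $|W|=y>0$, and let $\zeta$ be the last zero of $W$ before $\theta$. Then $(|W(\zeta+u)|)_{0\le u\le\theta-\zeta}$ is a three-dimensional Bessel process run from $0$ to $y$. It is independent of the path up to $\zeta$ and of $W(\theta+\cdot)$, taken jointly. Moreover, $\PP(\theta-\zeta\le u)=\psi(u/y^2)$, where}
$$\psi(v)=\Bigl(\frac8{\pi v}\Bigr)^{1/2}\sum_{k\ge0}e^{-(2k+1)^2/(2v)},\qquad v>0.$$

The third, due to Kabluchko \cite{KA}, is needed only for Corollary 1.2.

\medskip\noindent
{\bf Theorem F} {\it In case {\rm (W)} with $d=2$, $\PP(z\notin H_1)\sim2^{3/2}\pi^{-3/2}|z|\log(1/|z|)$ as $z\to0$.}

\medskip
In Sections 2--4, $c$ and $C$ are positive constants that depend only on the dimension and may change from line to line. In particular, they do not depend on the classes considered. We write $f\asymp g$ if $cg\le f\le Cg$. Let $\cF_t$ be the completed natural filtration of $Z$. In both cases $Z$ is a strong Markov process. In case (C) its first coordinate is constant while $W_2\ne0$.

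Put $\delta_\lambda z=\lambda^{1/2}z$ in case (W), and $\delta_\lambda(x,y)=(\lambda^{1/4}x,\lambda^{1/2}y)$ in case (C). Then $H_{\lambda t}$ has the law of $\delta_\lambda H_t$. For $K\in\cB$ the set $\delta_\lambda K$ increases with $\lambda$, $r(\delta_\lambda K)=\lambda^{1/2}r(K)$, and
\begin{equation}\label{dil}
\delta_{(1-a)^4}K\subset(1-a)K,\qquad(1+a)K\subset\delta_{(1+a)^4}K,\qquad0<a<1.
\end{equation}
Define, in cases (W) and (C) respectively,
$$
Q(t,m)=\{z:|z|\le(mt)^{1/2}\},\qquad
Q(t,m)=\{(x,y):|x|\le m^{3/4}t^{1/4},\ |y|\le(mt)^{1/2}\}.
$$
Note that $Q(t,m)\subset Q(m^3t,1)$ for $m\ge1$. Let $R(s,h,m)=Z(s)+Q(h,m)$, with one exception: in case (C), if $|W_2(s)|>(mh)^{1/2}$, we keep only the vertical segment of this rectangle through $Z(s)$.

\begin{lemma}
For $s\ge0$, $h>0$, $m\ge1$ and $0<\varepsilon<1$,
\begin{align}
\PP(Z[s,s+h]\not\subset R(s,h,m)\mid\cF_s)&\le Ce^{-cm},\label{e1}\\
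\PP(R(s,h,m)\subset H_{s+h/2}\mid\cF_s)&\ge e^{-Cm},\label{e2}\\
\PP(r(H_{s+h})^2\le h/m\mid\cF_s)&\le Ce^{-cm},\label{e3}\\
\PP(Q(\varepsilon h,1)\not\subset H_h)&\le C\varepsilon^c.\label{e4}
\end{align}
\end{lemma}

\pf By scaling take $h=1$.

In case (W), \eqref{e1} is the Gaussian tail bound. In case (C), outside an event of probability $Ce^{-cm}$, the displacement of $W_2$ and the increase of its local time are at most $m^{1/2}$, and $W_1$ moves at most $m^{3/4}$ in time $m^{1/2}$. If moreover $|W_2(s)|>m^{1/2}$, there is no horizontal movement at all.

For \eqref{e2} in case (W), let the path be within $m^{1/2}$ of the points $Z(s)\pm2dm^{1/2}e_i$ at $2d$ equally spaced times, where $e_i$ are the coordinate vectors. This has probability at least $e^{-Cm}$, and the hull then contains $R(s,1,m)$. In case (C), let $W_2$ hit $W_2(s)+m^{1/2}$ and then $W_2(s)-m^{1/2}$. If $|W_2(s)|\le m^{1/2}$, let it next hit $0$ and collect local time $m^{1/2}$. Allow time $1/8$ for each of these steps. Finally, let the increment of $W_1$ reach both of $\pm m^{3/4}$ in time $m^{1/2}$. Each requirement has probability at least $e^{-Cm}$.

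For \eqref{e3}, take $\lfloor m\rfloor$ consecutive time intervals of length $1/m$. Given the past, the piece of path in any one of them forces $r>m^{-1/2}$ with probability at least $c$.

For \eqref{e4} in case (W), let $\theta_k$ be the exit time from the centred ball of radius $2^k\varepsilon^{1/2}$. Given $\cF_{\theta_k}$, the convex hull of $Z[\theta_k,\theta_{k+1}]$ contains this ball with a fixed positive probability. For $n=\lfloor\log_2\varepsilon^{-1/4}\rfloor$ we have $\PP(\theta_n>1)\le\EE\theta_n\le\varepsilon^{1/2}$. So the probability in question is at most $(1-c)^n+\varepsilon^{1/2}$. In case (C) the reflection principle bounds it by $2\varepsilon^{1/2}+2\varepsilon^{1/4}\EE\,\eta_2(0,1)^{-1/2}$, and the expectation is finite. $\Box$

\medskip
The bounds \eqref{e1} and \eqref{e3} extend trivially to $0<m<1$. Put $\xi_t=t/r(H_t)^2$. By \eqref{e3},
\begin{equation}\label{thin}
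\PP(\xi_t\ge m\mid\cF_{t/2})\le Ce^{-cm},\qquad m>0.
\end{equation}

The next lemma changes the duration of a path without changing its hull.

\begin{lemma}
For $t>0$ and every integer $N\ge1$ there is an event $E=E(t,N)$ with $\PP(E\mid\cF_{t/2})\le e^{-cN}$ such that
$$\PP(H_t\in\cA,\ E^c)\le C\,\PP(H_{t'}\in\cA)$$
for every Borel $\cA\subset\cB$ and every $t'$ with $|t'-t|\le t/(8N)$. Consequently, for $0<\rho\le1/2$ and $|t'-t|\le\rho t$,
\begin{equation}\label{shift}
\PP(H_t\in\cA)\le C\,\PP(H_{t'}\in\cA)+Ce^{-c/\rho}.
\end{equation}
\end{lemma}

\pf Let $X=Z$ in case (W) and $X=W_2$ in case (C). Put $h=t/(4N)$ and $u_j=t/2+(2j-1)h$ for $1\le j\le N$. Let $B_j$ be the open ball of radius $2h^{1/2}$ about $X(u_j)$. Call $j$ {\it prepared} if $B_j\subset H_{u_j}$ in case (W), or if $B_j\subset W_2[0,u_j]\setminus\{0\}$ in case (C). As long as $X$ remains in such a ball after time $u_j$, the hull does not change, and in case (C) neither does the first coordinate. Call $j$ {\it free} if it is prepared, $X[u_j,u_j+h]\subset B_j$, and $|X(u_j+h)-X(u_j)|\le h^{1/2}$.

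Given $\cF_{u_j-h}$, the index $j$ is free with probability at least some constant $p_0>0$. In case (W) this follows from scaling. In case (C), if $W_2(u_j-h)=y\ge0$, then $j$ is prepared when $W_2$ reaches $y+6h^{1/2}$ during $[u_j-h,u_j]$ and ends in $[y+3h^{1/2},y+4h^{1/2}]$. The case $y<0$ is symmetric. Let $E$ be the event that fewer than $p_0N/2$ indices are free. Comparison with the binomial law gives $\PP(E\mid\cF_{t/2})\le e^{-cN}$.

Let $k_v(z)$ be the density at time $v$ of a Wiener process started at $0$ and killed at distance $2h^{1/2}$. Put $h'=h+t'-t\in[h/2,2h]$. By scaling, positivity and continuity, $k_h(z)\le Ck_{h'}(z)$ for $|z|\le h^{1/2}$. Compute $\PP(H_t\in\cA,\ j\text{ free})$ by the Markov property at $u_j$ and $u_j+h$. The middle piece enters only through the factor $k_h(z)$, where $z$ is its increment. Replacing this factor by $k_{h'}(z)$ gives the probability of a subevent of $\{H_{t'}\in\cA\}$. Hence
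$$
\frac{p_0N}2\PP(H_t\in\cA,\ E^c)\le\sum_{j=1}^N\PP(H_t\in\cA,\ j\text{ free})\le CN\,\PP(H_{t'}\in\cA).
$$
For \eqref{shift} take $N=\lfloor1/(8\rho)\rfloor$; the case $\rho>1/8$ is trivial. $\Box$

\medskip
The distant past affects the hull by no more than a small dilation.

\begin{lemma}
There is a constant $0<\gamma<1/32$ with the following property. Let $0<\varepsilon<1$, $s\le\varepsilon t$ and $\rho=\varepsilon^\gamma$. There are random sets $H^\pm$, independent of $\cF_s$ and distributed as $H_{(1\pm\rho)t}$, such that
$$\PP(H^-\subset H_t\subset H^+\mid\cF_s)\ge1-C\rho\qquad\text{on }\{H_s\subset Q(\varepsilon t,1)\}.$$
\end{lemma}

\pf We may take $t=1$ and $\varepsilon$ small. Let $\theta=s$ in case (W), and let $\theta$ be the first zero of $W_2$ after $s$ in case (C). Then $Z(\theta+\cdot)-Z(\theta)$ is a copy of $Z$ independent of $\cF_s$. Denote its hulls by $H'_u$.

On $\{H_s\subset Q(\varepsilon,1)\}$ the conditional probability of $\theta-s>\varepsilon^{1/2}$ is at most $\varepsilon^{1/4}$. Use \eqref{e1} with $h=\varepsilon^{1/2}$ and $m=\varepsilon^{-1/12}$, and use \eqref{e4}. Outside an event of conditional probability $C\varepsilon^c$ we get $\theta\le2\varepsilon^{1/2}$ and
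$$H_\theta\subset2Q(\varepsilon^{1/4},1)\subset aQ(\varepsilon^{1/8},1)\subset aH'_{1/2},\qquad a=2\varepsilon^{1/32}.$$
The sets $Q$ are symmetric, so also $-Z(\theta)\in aH'_{1/2}$. With $u=1-2\varepsilon^{1/2}$, convexity gives
$$(1-a)H'_u\subset Z(\theta)+H'_u\subset H_1\subset(1+a)H'_1.$$
By \eqref{dil} we may take $H^-=\delta_{(1-\rho)/u}H'_u$ and $H^+=\delta_{1+\rho}H'_1$, with $\gamma$ small enough. $\Box$

\medskip
Both divergence proofs use the following form of the second moment method. The zero--one law in its proof is argued as in McRedmond and Wade \cite{MW}.

\begin{lemma}
Let $\{(t,K):K\in\cA_t\}$ be a Borel set. Let $Y_t\ge0$ be a measurable process that vanishes unless $H_t\in\cA_t$. Assume that $y(t)=\EE Y_t$ is bounded, that $\int_1^\infty y(t)\,dt/t=\infty$, and that
\begin{gather}
\iint_{1\le s<t\le\min(2s,T)}\EE(Y_sY_t)\frac{ds\,dt}{st}\le C\int_1^Ty(t)\frac{dt}t,\qquad T>1,\label{near}\\
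\EE(Y_sY_t)\le Cy(s)y(t)+C(s/t)^c(y(s)+y(t)),\qquad t\ge2s.\label{far}
\end{gather}
Then $\PP(H_t\in\cA_t\ {\rm i.o.})=1$.
\end{lemma}

\pf For $V_T=\int_1^TY_t\,dt/t$ we have $\EE V_T^2\le C(\EE V_T)^2+C\EE V_T$. The Paley--Zygmund inequality gives $\PP(V_\infty=\infty)>0$. So the event in question has positive probability.

Let $\sigma_k=k$ in case (W) and $\sigma_k=\inf\{t:\eta_2(0,t)>k\}$ in case (C). These times cut $Z$ into i.i.d. pieces. A permutation of the first $k$ pieces does not change $Z$ after $\sigma_k$. By \eqref{e4}, almost surely $\langle Z[\sigma_k,t]\rangle$ increases to the whole space. Hence the permutation does not change $H_t$ for large $t$, and the Hewitt--Savage law applies. $\Box$

\section{Proof of Theorem 1.1}

Put $J(\cK,t)=\EE(\xi_t;H_t\in\cK)$, so that \eqref{low} equals $\int_1^\infty J(\cK_t,t)\,dt/t$. We use a modification of $\xi_t$ that also accounts for the position of the inscribed ball. In cases (W) and (C) respectively, let
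$$
\Lambda(t,K)=1+\inf\Bigl\{\frac{|x|^2}t+\frac t{w^2}:\ B(x,w)\subset K\Bigr\},\qquad
\Lambda(t,K)=1+\frac t{r(K)^2},
$$
where $B(x,w)$ is the closed ball with centre $x$ and radius $w$. This quantity is non-increasing in $K$, and
\begin{equation}\label{lam}
t/r(K)^2\le\Lambda(t,K)\le\Lambda(u,K)\le(u/t)\Lambda(t,K),\qquad t\le u.
\end{equation}
For the middle inequality in case (W), shrink a ball towards the origin by the factor $(t/u)^{1/2}$. Moreover, if $\Lambda=\Lambda(t,K)<\infty$ and $M\ge1$, then
\begin{equation}\label{comp}
K\subset Q(t,M\Lambda)\quad\text{implies}\quad t/r(K)^2\ge\Lambda/(16M).
\end{equation}
Indeed, $\Lambda\le1+\Lambda/4+4Mt/r(K)^2$. This is trivial in case (C), and in case (W) it follows by shrinking a largest inscribed ball by the factor $(4M)^{-1/2}$. It gives \eqref{comp} when $\Lambda\ge2$. When $\Lambda<2$, use $r(K)^2\le M\Lambda t$.

Write $\Lambda_t=\Lambda(t,H_t)$. Its law does not depend on $t$, and $\EE\Lambda_t^2<\infty$ by \eqref{e1} and \eqref{thin}. In this section sums over $m$ run through $1,2,4,\ldots$. In Lemmas 3.1--3.3, $\cK$ is any hereditary class, $t>0$, and $q=\PP(H_t\in\cK)$.

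The main estimate says that rare events remain rare relative to $q$, however small $q$ is.

\begin{lemma}
For every real $m\ge1$ there is a hereditary class $\cK[t,m]\subset\cK$ that contains all $K\in\cK$ with $\Lambda(t,K)\le m$ and has the following property. If $0<u\le t$ and $E$ is an event with $\PP(E\mid\cF_u)\le\varepsilon$, then
$$\PP(H_u\in\cK[t,m],\ E)\le\varepsilon\,(2t/u)^{Cm}q.$$
\end{lemma}

\pf By scaling take $t=1$. We first choose a family of at most $Cm^d$ sets $B$ such that every $K$ with $\Lambda(1,K)\le m$ contains one of them. In case (W) put $w=m^{-1/2}/2$ and take the balls $B(x,w)$ with $x\in wd^{-1/2}\mathbb Z^d$ and $|x|\le2m^{1/2}$. In case (C) put $w=m^{-1/2}$ and take the two points $(0,\pm w)$. Let
$$\cK^B=\{K:\langle K\cup B\rangle\in\cK\},\qquad\cK[1,m]=\bigcup_B\cK^B.$$
These are hereditary subclasses of $\cK$. Fix $B$ and put $F(v)=\PP(H_v\in\cK^B)$. This function is non-increasing, and $F(1)\le q$. It suffices to prove
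\begin{equation}\label{doub}
F(v/2)\le e^{Cm}F(v),\qquad0<v\le1.
\end{equation}
The lemma then follows by iterating \eqref{doub}, summing over $B$ and conditioning on $\cF_u$.

\smallskip
{\it Case} (W). The class $\cA=\delta_{1/v}\cK^B$ is hereditary. Since $v^{1/2}B\subset\langle B\rangle$, it contains $\langle K\cup B\rangle$ whenever it contains $K$. We must show that $\PP(H_1\in\cA)\ge e^{-Cm}\PP(H_{1/2}\in\cA)$.

Let $B=B(x,w)$ and $z\in B(x,w/2)$. By Doob's transformation,
$$X\Bigl(\frac u{1+u}\Bigr)=\frac{Z(u)+uz}{1+u},\qquad u\ge0,$$
defines a Brownian bridge from $0$ to $z$ of duration $1$. For $u\le1/2$ the right side lies in $\langle H_{1/2}\cup B\rangle$. Consider the event
$$\Gamma=\{|Z(u)-Z(1/2)|\le uw/2\ \text{ for all }u\ge1/2\}.$$
On $\Gamma$ the same is true for $u\ge1/2$, because the right side is a convex combination of $Z(1/2)$ and the point $z+(Z(u)-Z(1/2))/u$ of $B$. So the hull of $X$ belongs to $\cA$ on $\Gamma\cap\{H_{1/2}\in\cA\}$.

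The event $\Gamma$ is independent of $\cF_{1/2}$. Its probability is at least $\PP(|Z(u)|\le(1+u)w/4\text{ for all }u\ge0)$, which is the probability that a standard bridge stays in $B(0,w/4)$. This is at least $\PP(\max_{u\le1}|Z(u)|\le w/8)\ge e^{-Cm}$. Hence
$$\PP(H_1\in\cA\mid Z(1)=z)\ge e^{-Cm}\PP(H_{1/2}\in\cA).$$
Since $\PP(Z(1)\in B(x,w/2))\ge e^{-Cm}$, we obtain \eqref{doub}.

\smallskip
{\it Case} (C). By symmetry let $B=\{(0,w)\}$. Let $v\le1/2$ and $y=v^{1/2}w$, and let $\theta$ be the first time at which $|W_2|=y/10$. From any starting point, the probability of staying in $(-y/10,y/10)$ for time $v/2$ is at most $2e^{-50m}$. Thus
$$F(v)\le\PP(\theta\le v,\ H_\theta\in\cK^B)+2e^{-50m}F(v/2).$$
If $W_2(\theta)<0$, replacing $W_2$ by $-W_2$ preserves $\theta$ and does not enlarge $\langle H_\theta\cup B\rangle$. So at least half of the probability on the right comes from paths with $W_2(\theta)=y/10$. Such a path stays in $(0,y)$ for a further time $2v$ with probability at least $\sin(\pi/10)e^{-\pi^2m}$, and then $H_{2v}\in\cK^B$. With $A=10e^{\pi^2m}$ we get
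$$F(v)\le AF(2v)+2e^{-50m}F(v/2)\le AF(2v)+\frac{F(v/2)}{4A}.$$
Therefore $F(v/2)\le2AF(v)$ implies $F(v)\le2AF(2v)$. The former inequality holds for all small $v$, since either $F\equiv0$ or $0<F(0+)\le1$. Induction gives \eqref{doub}. $\Box$

\medskip
We shall often use that $\{H_t\in\cK,\ \Lambda_t\le m\}\subset\{H_u\in\cK[t,m]\}$ for $u\le t$.

\begin{lemma}
There is a constant $M\ge1$ such that the variable
\begin{equation}\label{Y}
Y_t=\Lambda_t\mathbf 1\{H_t\in\cK,\ H_t\subset Q(t,M\Lambda_t)\}
\end{equation}
satisfies $\EE Y_t\asymp\EE(\Lambda_t;H_t\in\cK)\asymp J(\cK,t)$. In particular, all three are at least $cq$.
\end{lemma}

\pf Put $u_j=2^{-j}t$. For a small constant $c$, the Minkowski sum of the sets $Q_j=Q(u_j,c2^{j/4}Mm)$, $j\ge1$, lies in $Q(t,Mm/2)$. Suppose that $m/2<\Lambda_t\le m$ and $H_t\not\subset Q(t,M\Lambda_t)$. Then $Z[u_j,2u_j]\not\subset Z(u_j)+Q_j$ for some $j$. By \eqref{e1} and Lemma 3.1,
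$$
\EE(\Lambda_t;H_t\in\cK)-\EE Y_t\le Cq\sum_m\sum_{j\ge1}m\,2^{(j+1)Cm}\exp(-c2^{j/4}Mm).
$$
For large $M$ the right side is at most $q/2\le\EE(\Lambda_t;H_t\in\cK)/2$. By \eqref{lam} and \eqref{comp},
$$J(\cK,t)\le\EE(\Lambda_t;H_t\in\cK)\le2\EE Y_t\le32M\,J(\cK,t).\qquad\Box$$

\begin{lemma}
There is a constant $0<c_1\le1/2$ such that, for $m\ge1$, every Borel $\cA\subset\cK[t,m]$ and $(1-c_1/m)t\le u\le t$,
\begin{equation}\label{fine}
\PP(H_u\in\cA)\le C\,\PP(H_t\in\cA)+e^{-m}q.
\end{equation}
Moreover, for $0<\rho\le1/2$,
\begin{equation}\label{stab}
J(\cK,(1-\rho)t)\le CJ(\cK,t)+C\rho.
\end{equation}
\end{lemma}

\pf Take $E=E(u,N)$ from Lemma 2.2. Since $H_u\in\cA$ implies $H_{u/2}\in\cK[t,m]$, Lemma 3.1 gives $\PP(H_u\in\cA,E)\le e^{-cN}8^{Cm}q$. This is at most $e^{-m}q$ for a suitable $N\asymp m$. If $c_1$ is small, then $t-u\le u/(8N)$, and Lemma 2.2 gives \eqref{fine}.

Now put $u=(1-\rho)t$ and $L=\Lambda(t,H_u)$. Then $\xi_u\le L\le2\Lambda_u$. For $m\le c_1/\rho$ apply \eqref{fine} to $\{K\in\cK:m/2<\Lambda(t,K)\le m\}$, multiply by $m$ and sum. By Lemma 3.2,
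$$\EE(L;\ H_u\in\cK,\ L\le c_1/(2\rho))\le C\EE(\Lambda_t;H_t\in\cK)+Cq\le CJ(\cK,t).$$
The event $L>c_1/(2\rho)$ contributes at most $C\rho\,\EE L^2\le C\rho$. $\Box$

\medskip\noindent
{\bf Proof of Theorem 1.1.} Write $q(t)=\PP(H_t\in\cK_t)$.

First suppose that \eqref{low} converges. Consider the hereditary classes $\cA_{t,m}=\{K\in\cK_t[t,m]:\Lambda(t,K)>m/4\}$ and the integral
$$V=\int_1^\infty\sum_mm\,\mathbf 1\{H_{(1-c_1/m)t}\in\cA_{t,m}\}\frac{dt}t.$$
By \eqref{fine} and Lemma 3.2,
$$
\EE V\le C\int_1^\infty\sum_mm\bigl(\PP(H_t\in\cK_t,\Lambda_t>m/4)+e^{-m}q(t)\bigr)\frac{dt}t
\le C\int_1^\infty J(\cK_t,t)\frac{dt}t<\infty.
$$
Let $s\ge1$ be such that
\begin{equation}\label{all}
H_s\in\cK_t\quad\text{for all }t\in[s,2s].
\end{equation}
Choose $m$ with $m/2<\Lambda(2s,H_s)\le m$. For $s\le t\le s/(1-c_1/m)$, \eqref{lam} shows that $H_s\in\cA_{t,m}$, and hence $H_{(1-c_1/m)t}\in\cA_{t,m}$. So the interval $[s,2s]$ contributes at least $c_1$ to $V$. As $V<\infty$ a.s., \eqref{all} fails for all large $s$. For an admissible family \eqref{all} is equivalent to $H_s\in\cK_s$, which proves the convergence part. Only this last step uses the monotonicity of $\cK_t$ in $t$.

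Now suppose that \eqref{low} diverges. Define $Y_t$ by \eqref{Y} with $\cK=\cK_t$. Then $y(t)=\EE Y_t\asymp J(\cK_t,t)$ is bounded, and $q(t)\le Cy(t)$. On $\{Y_t>0\}$ we have $Y_t=\Lambda_t\asymp\xi_t$. It remains to verify \eqref{near} and \eqref{far}.

For $s<t$ put $\lambda=t/s$ and $D=D_{s,t}=\{\Lambda_s>M_1\Lambda_t\log(4\lambda)\}$, where $M_1\ge1$ is a large constant. We first show that
\begin{equation}\label{back}
\EE(Y_sY_t;D)\le C\lambda^{-1}y(t).
\end{equation}
Consider the event $D\cap\{Y_sY_t>0,\ m/2<\Lambda_s\le m\}$. On it, $1\le\Lambda_t\le m'$, where $m'=m/(M_1\log(4\lambda))$. Hence $H_{s/2}\in\cK_t[t,m']$, and also $\xi_s\ge cm$ and $Y_sY_t\le m^2$. By \eqref{thin} and Lemma 3.1 this event has probability at most
$$Ce^{-cm}(4\lambda)^{Cm'}q(t)=Ce^{-cm+Cm/M_1}q(t).$$
Multiply by $m^2$ and sum over $m\ge M_1\log(4\lambda)$. For large $M_1$ this gives \eqref{back}.

Let $s<t\le2s$. On $D^c\cap\{Y_sY_t>0\}$ we have $\xi_s\le C\xi_t$, so $r(H_s)\le r(H_t)\le Cr(H_s)$. Therefore
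$$
Y_s\int_s^{2s}Y_t\mathbf 1_{D_{s,t}^c}\frac{dt}t\le\frac{CY_s}{r(H_s)^2}\int_s^\infty\mathbf 1\{r(H_t)\le Cr(H_s)\}\,dt.
$$
By \eqref{e3}, the last integral has conditional mean at most $Cr(H_s)^2$ given $\cF_s$. So the left side has mean at most $Cy(s)$. Together with \eqref{back} this proves \eqref{near}.

Let $t\ge2s$. By \eqref{thin}, $\EE(\xi_t^2\mid\cF_s)\le C$. On $D^c\cap\{\Lambda_s>\lambda^{1/4}\}$ we have $\Lambda_t\ge c\lambda^{1/8}$, and thus $Y_t\le C\lambda^{-1/8}\xi_t^2$. This event contributes at most $C\lambda^{-1/8}y(s)$ to $\EE(Y_sY_t)$.

On the $\cF_s$-measurable event $\{Y_s>0,\ \Lambda_s\le\lambda^{1/4}\}$ we have
$$H_s\subset Q(s,M\lambda^{1/4})\subset Q(\varepsilon t,1),\qquad\varepsilon=M^3\lambda^{-1/4}.$$
Put $\rho=\varepsilon^\gamma$. If $\rho\le1/2$, then Lemma 2.3, the Cauchy--Schwarz inequality and \eqref{stab} give, on this event,
$$
\EE(Y_t\mid\cF_s)\le C\EE\bigl(t\,r(H^-)^{-2};H^-\in\cK_t\bigr)+C\rho^{1/2}\le Cy(t)+C\rho^{1/2}.
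$$
If $\rho>1/2$, the final bound is trivial. So this event contributes at most $Cy(s)y(t)+C\lambda^{-c}y(s)$. With \eqref{back} we obtain \eqref{far}, and Lemma 2.4 completes the proof. $\Box$

\section{Proof of Theorem 1.2}

In the next two lemmas $\cU\ne\emptyset$ is the complement of a hereditary class. Put $G(u)=\PP(H_u\in\cU)$, which is positive by \eqref{e2}. Fix $t>0$ and let $\ell=\log(e/G(t))$. There is a constant $c_0>0$ such that
\begin{equation}\label{size}
\text{if }m=c_0\ell\ge1,\text{ then no member of }\cU\text{ is contained in }Q(t,m).
\end{equation}
Otherwise $Q(t,m)\in\cU$, and \eqref{e2} gives $\ell\le1+Cm\le(1+C)c_0\ell$, which is false for small $c_0$.

\begin{lemma}
For $t/2\le s\le t$ we have $G(s)\le Ce^{-c\ell(t-s)/t}G(t)$.
\end{lemma}

\pf Take $t=1$ and put $a=s^{-1/2}$. We may assume that $m=c_0\ell\ge2$, since otherwise the bound is trivial. An event of probability at most $Ce^{-2\ell}$ may be discarded, because $e^{-2\ell}\le e^{-\ell}G(1)$.

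\smallskip
{\it Case} (W). Divide $[0,s]$ into $N$ equal parts. Let $\Delta_1,\ldots,\Delta_N$ be the increments of $Z$ over them, let $f$ be the polygonal interpolation of $Z$, and put $\mathcal E=(N/s)\sum|\Delta_i|^2$. Then $\mathcal E\ge\max|f|^2$. For a sufficiently large constant $N$,
$$\PP\bigl(\max_{[0,s]}|Z-f|>m^{1/2}/2\bigr)\le CNe^{-cNm}\le Ce^{-2\ell}.$$
Off this event, $H_s\in\cU$ implies $\mathcal E\ge m/4$, by \eqref{size}.

Consider the path $X=f+a(Z-f)$ on $[0,s]$. Since $f$ takes values in $H_s$, for every vector $v$ we have
$$\max v\cdot X\ge a\max v\cdot Z-(a-1)\max v\cdot f\ge\max v\cdot Z.$$
So the convex hull of $X$ contains $H_s$. Given the $\Delta_i$, the path $X(s\,\cdot)$ is a Wiener process on $[0,1]$ conditioned to have the increments $\Delta_i$. The density of these increments for duration $1$, relative to their law for duration $s$, is $s^{dN/2}e^{(1-s)\mathcal E/2}$. Therefore
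$$
G(1)\ge\EE\bigl(s^{dN/2}e^{(1-s)\mathcal E/2};H_s\in\cU\bigr)\ge ce^{(1-s)m/8}\,\PP(H_s\in\cU,\ \mathcal E\ge m/4),
$$
as required.

\smallskip
{\it Case} (C). By \eqref{size}, $\cU=\cU_1\cup\cU_2$. Here $\cU_1$ consists of the members whose horizontal side is not contained in $[-m^{3/4},m^{3/4}]$, and $\cU_2$ of those with $r>m^{1/2}$.

To treat $\cU_1$, condition on $W_2$. Put $L=\eta_2(0,s)$, $I=W_2[0,s]$ and
$$g(u)=\PP(W_1[0,u]\times I\in\cU_1\mid W_2).$$
For a large constant $M_2$ we may discard the event $L>M_2m^{1/2}$. On its complement $g(aL)\le4\exp(-m^{3/2}/(2aL))\le4e^{-cm}$. Case (W) with $d=1$, applied at the times $L$ and $aL$, then gives $g(L)\le Ce^{-cm(1-s)}g(aL)$. Finally, by scaling,
$$\EE g(aL)\le\PP(W_1[0,aL]\times aI\in\cU)=G(1).$$

To treat $\cU_2$, apply Theorem E to $W_2$ with $y=m^{1/2}$. The hull can belong to $\cU_2$ only after time $\theta$, and the sets $H_{\theta+u}$, $u\ge0$, do not depend on the Bessel piece. So the entrance time into $\cU_2$ is $(\theta-\zeta)+\tau$, where $\tau\ge0$ is independent of $\theta-\zeta$. Setting $\psi=0$ on $(-\infty,0]$, we get
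$$\PP(H_v\in\cU_2)=\EE\,\psi((v-\tau)/m).$$
On $(0,1]$ we have $\psi(v)\asymp v^{-1/2}e^{-1/(2v)}$. For $0<u\le s$ and $x=(1-s)/u\ge1-s$, it follows that
$$\frac{\psi(u/m)}{\psi((u+1-s)/m)}\le C(1+x)^{1/2}e^{-mx/2}\le Ce^{-m(1-s)/4}.$$
Taking $u=s-\tau$ gives $\PP(H_s\in\cU_2)\le Ce^{-m(1-s)/4}G(1)$. $\Box$

\begin{lemma}
For $0<s<t$ and $A\in\cF_s$,
$$\PP(A\cap\{H_t\in\cU\})\le Ce^{-c\ell(t-s)/t}\,(\PP(A)+G(t)).$$
\end{lemma}

\pf Put $h=t-s$, $x=\ell h/t$ and $R=R(s,h,1+\varepsilon x)$, where $\varepsilon>0$ is a small constant. By \eqref{e1}, $\PP(A,\ Z[s,t]\not\subset R)\le Ce^{-c\varepsilon x}\PP(A)$. If $Z[s,t]\subset R$ and $H_t\in\cU$, then $\langle H_s\cup R\rangle\in\cU$. This last event belongs to $\cF_s$. By \eqref{e2} and Lemma 4.1 its probability is at most
$$e^{C(1+\varepsilon x)}G(s+h/2)\le Ce^{C\varepsilon x-cx}G(t).$$
Choose $\varepsilon$ so that $C\varepsilon\le c/2$. $\Box$

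\medskip\noindent
{\bf Proof of Theorem 1.2.} Let $\cU_t=\cB\setminus\cK_t$. If some $\cU_t$ is empty, so are all later ones, and there is nothing to prove. Otherwise put $\ell(t)=\log(e/p(t))\ge1$. We have
\begin{equation}\label{mono}
\ell(s)\le C\ell(t),\qquad s\le t\le2s.
\end{equation}
To see this we may assume that $m=c_0\ell(s)\ge1$. By \eqref{size}, no member of $\cU_t\subset\cU_s$ lies in $Q(t,m/2)\subset Q(s,m)$. So $p(t)\le Ce^{-cm}$ by \eqref{e1}.

First suppose that \eqref{up} converges. Put $t^*=t+c_2t/\ell(t)$. For a small constant $c_2$, \eqref{shift} gives $\PP(H_{t^*}\in\cU_t)\le Cp(t)$. Hence
$$V=\int_1^\infty\mathbf 1\{H_{t^*}\in\cU_t\}\,\ell(t)\frac{dt}t<\infty\quad\text{a.s.}$$
Suppose that $H_s\in\cU_s$ for some $s\ge2$. The indicator then equals $1$ whenever $t\le s\le t^*$. Let $h$ be the supremum of those $h'\le s/2$ for which $t^*\ge s$ for all $t\in[s-h',s]$. By \eqref{mono}, $h>0$.

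If $h=s/2$, the interval $[s/2,s]$ contributes at least $\log2$ to $V$. Otherwise there is $u\in[s/2,s-h]$ with $s-u\le2h$ and $u^*<s$. Then $h\ell(u)\ge cs$, and \eqref{mono} gives $\int_{s-h}^s\ell(t)\,dt/t\ge c$. In either event $[s/2,s]$ contributes at least $c$ to $V$. So the set of such $s$ is a.s. bounded.

Now suppose that \eqref{up} diverges. From here on, the monotonicity of $\cK_t$ is used only through \eqref{mono}. We apply Lemma 2.4 with $Y_t=\ell(t)\mathbf 1\{H_t\in\cU_t\}$, so that $y(t)=p(t)\ell(t)\le1$. By Lemma 4.2, for $s<t$,
\begin{equation}\label{pair}
\EE(Y_sY_t)\le C\ell(s)\ell(t)e^{-c\ell(t)(t-s)/t}(p(s)+p(t)).
\end{equation}
For $s\le t\le2s$, \eqref{mono} shows that $\mu(t):=\int_s^t\ell(u)\,du/u\le C\ell(t)(t-s)/t$. Thus
$$
\int_s^{2s}\ell(t)e^{-c\ell(t)(t-s)/t}\frac{dt}t\le\int_0^\infty e^{-c\mu}d\mu\le C,
\qquad
\int_{t/2}^t\ell(s)e^{-c\ell(t)(t-s)/t}\frac{ds}s\le C,
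$$
where the second integral is restricted to $s\ge1$ and is bounded directly by \eqref{mono}. These estimates and \eqref{pair} prove \eqref{near}.

Let $\lambda=t/s\ge2$ and $L=\max(\ell(s),\ell(t))$. Then
$$\EE(Y_sY_t)\le Ce^{-cL}(p(s)+p(t)).$$
If $\ell(s)\le2\ell(t)$, this follows from \eqref{pair}. Otherwise use $\EE(Y_sY_t)\le L^2p(s)\le L^2e^{-L/2}p(t)$. This proves \eqref{far} when $L\ge\lambda^{\gamma/4}$.

Assume that $L<\lambda^{\gamma/4}$, and put $m=M_3\lambda^{\gamma/4}$ with a large constant $M_3$. By \eqref{e1},
$$\PP(H_s\not\subset Q(s,m))\le C\exp(-2\lambda^{\gamma/4})\le C\exp(-\lambda^{\gamma/4})\,p(s).$$
We have $Q(s,m)\subset Q(\varepsilon t,1)$ with $\varepsilon=M_3^3\lambda^{-1/2}$. Put $\rho=\varepsilon^\gamma$. If $\rho\le1/2$, then on $\{H_s\subset Q(s,m)\}$ Lemma 2.3 and \eqref{shift} give
$$\PP(H_t\in\cU_t\mid\cF_s)\le\PP(H_{(1+\rho)t}\in\cU_t)+C\rho\le Cp(t)+C\lambda^{-\gamma/2}.$$
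If $\rho>1/2$, the final bound is trivial. As $\ell(t)<\lambda^{\gamma/4}$, we conclude that
$$\EE(Y_sY_t)\le Cy(s)y(t)+C\lambda^{-\gamma/4}y(s).$$
So \eqref{far} holds, and Lemma 2.4 completes the proof. $\Box$

\section{Proof of Theorem 1.3}

By Theorems B and D we may assume that, for some $0<\kappa<1/8$,
$$\max_{k\le n}|\delta_{1/n}(S(k)-Z(k))|=O(n^{-\kappa})\quad\text{a.s.}$$
By \eqref{e1} and the Borel--Cantelli lemma, the oscillation of $Z$ over $[k,k+1]$ is $O(\log k)$. So for $|t-n|\le1$ the Hausdorff distance between $\delta_{1/n}\widehat H_n$ and $\delta_{1/n}H_t$ is $O(n^{-\kappa})$. Apply \eqref{e4} with $h=2^k$ and $\varepsilon=h^{-\kappa}$. It shows that, almost surely for large $n$, $\delta_{1/n}H_t$ contains the centred ball of radius $cn^{-\kappa/2}$. Comparing support functions, we get
$$(1-a)H_t\subset\widehat H_n\subset(1+a)H_t,\qquad a=O(n^{-\kappa/2}).$$
Put $\rho(u)=u^{-\kappa/4}/2$. By \eqref{dil}, almost surely for all large $n$,
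\begin{equation}\label{sand}
\delta_{1-\rho(u)}H_t\subset\widehat H_n\subset\delta_{1+\rho(u)}H_t,\qquad|t-n|\le1,\quad1\le u\le2n.
\end{equation}

Define the hereditary classes $\cK_t^\pm=\{K:\delta_{1\pm\rho(t)}K\in\cK_t\}$, and put $p^\pm(t)=\PP(H_t\notin\cK_t^\pm)$. The family $(\cK_t^+)$ is admissible, while $(\cK_t^-)$ need not be monotone. By scaling,
$$J(\cK_t^\pm,t)=J(\cK_t,(1\pm\rho(t))t),\qquad p^\pm(t)=\PP(H_{(1\pm\rho(t))t}\notin\cK_t).$$
Thus \eqref{stab} and \eqref{shift} yield
\begin{align*}
J(\cK_t^-,t)&\le CJ(\cK_t,t)+C\rho(t),&J(\cK_t,t)&\le CJ(\cK_t^+,t)+C\rho(t),\\
p^+(t)&\le Cp(t)+C\rho(t),&p(t)&\le Cp^-(t)+C\rho(t).
\end{align*}
The function $x\log(e/x)$ is increasing and concave on $[0,1]$, and $\int_1^\infty\rho(t)\log(e/\rho(t))\,dt/t<\infty$. So the constants and the terms $C\rho(t)$ do not affect the convergence of the integrals. There are four statements to check.

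If \eqref{low} converges, it also converges for $(\cK_t^-)$. By the proof of Theorem 1.1, \eqref{all} fails for this family for all large $s$. By \eqref{sand}, $\widehat H_n\in\cK_n$ would imply $H_n\in\cK_t^-$ for all $t\in[n,2n]$. So $\widehat H_n\notin\cK_n$ for large $n$.

If \eqref{low} diverges, it also diverges for $(\cK_t^+)$, and $H_t\in\cK_t^+$ i.o. For large such $t$ and $n=\lceil t\rceil$, \eqref{sand} gives $\widehat H_n\in\cK_t\subset\cK_n$.

If \eqref{up} converges, it also converges for $(\cK_t^+)$. So $H_n\in\cK_n^+$, and hence $\widehat H_n\in\cK_n$, for all large $n$.

If \eqref{up} diverges, it also diverges for $(\cK_t^-)$. We have $p^-(t)\le p(t)$, and the argument for \eqref{mono}, applied to the single class $\cK_t$, gives $\log(e/p^-(t))\le C\ell(t)$. Hence $\log(e/p^-(t))\asymp\ell(t)$, and \eqref{mono} holds for $(\cK_t^-)$ too. The proof of Theorem 1.2 then gives $H_t\notin\cK_t^-$ i.o. For large such $t$ and $n=\lfloor t\rfloor$, \eqref{sand} gives $\widehat H_n\notin\cK_t$, and so $\widehat H_n\notin\cK_n$. $\Box$

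\section{Proof of Corollaries 1.1--1.5}

For a hereditary class $\cK$ put $q=\PP(H_t\in\cK)$ and $q'=\PP(H_{t/2}\in\cK)\le1$. By \eqref{thin}, $\PP(H_t\in\cK,\ \xi_t\ge x)\le\min(q,Cq'e^{-cx})$. Integrating in $x$ gives the upper bound in
\begin{equation}\label{eval}
cq\Bigl(1+\inf_{K\in\cK}\frac t{r(K)^2}\Bigr)\le J(\cK,t)\le Cq\log\frac{eq'}q.
\end{equation}
The lower bound follows from Lemma 3.2 and the definition of $J$. Below, $\cK$ is the class defining the event at time $t$, and constants may depend on $\Phi$ and on fixed parameters.

\medskip\noindent
{\bf Proof of Corollary 1.1.} The classical series for a Wiener process killed outside an interval (see \cite{BS}) give, uniformly in $a,b,t$,
$$\PP(W[0,t]\subset[-a,b])\asymp\frac{\min(a,b,t^{1/2})}{\min(a+b,t^{1/2})}\exp\Bigl(-\frac{\pi^2t}{2(a+b)^2}\Bigr).$$
So $q$ is comparable to the product in the statement, and $\log(eq'/q)\le C(1+\sum_it/l_i^2)$. Also $r(K)\le\min_il_i/2$ on $\cK$. By \eqref{eval}, $J\asymp q(1+\sum_it/l_i^2)$, and Theorem 1.1 applies. $\Box$

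\medskip\noindent
{\bf Proof of Corollary 1.2.} The minimum in the statement is the radius of the largest centred disc in $H_t$. For $t=1$, this radius is at most $\beta$ if $\beta e_1\notin H_1$. It exceeds $\beta$ if $H_1$ contains the four points $\pm2\beta e_i$. By Theorem F, $q\asymp q'\asymp\beta\log(e/\beta)$. Hence $J\asymp q$ by \eqref{eval}. $\Box$

\medskip\noindent
{\bf Proof of Corollary 1.3.} On $\cK$ we have $t/r^2\ge c\beta^{-2}$. Also $q\ge\PP(\max_{s\le1}|Z(s)|\le c\beta)\ge e^{-C/\beta^2}$. So $J\asymp\beta^{-2}q$, which gives the first test. By \eqref{e1} and \eqref{e2}, $\log(e/\PP(\Phi(H_1)>\varphi))\asymp\varphi^2$ for $\varphi\ge1$. Theorem 1.2 gives the second test. $\Box$

\medskip\noindent
{\bf Proof of Corollary 1.4.} Extend $a_n$ and $b_n$ to step functions, and rescale time $t$ to $1$. The thresholds become $\alpha=a_{\lfloor t\rfloor}t^{-1/4}$ and $b=b_{\lfloor t\rfloor}t^{-1/2}$. Put $\beta=\min(1,b)$, $L=\eta_2(0,1)$ and $A=\{\max_{s\le1}W_2(s)\le b\}$. Then
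\begin{equation}\label{loc}
\PP(L\le x,\ A)\asymp\min(x,\beta),\qquad x>0.
\end{equation}
The upper bound follows from the two marginal laws. For the lower bound put $y=\min(x,\beta)$. By scaling, with a fixed positive probability $W_2$ hits $-y$ before $y$ and before its local time reaches $y$. It then stays negative for a unit of time with probability at least $cy$.

If $g$ is bounded and decreases to $0$, then \eqref{loc} and integration by parts give $\EE(g(L);A)\asymp\int_0^\beta g(x)\,dx$. In (i) take
$$g(x)=\PP\bigl(\max_{u\le x}W_1(u)\le\alpha\bigr)\asymp\min(1,\alpha x^{-1/2}),$$
which gives $q\asymp\min(\beta,\alpha\beta^{1/2})$. In (ii) take
$$g(x)=\PP\bigl(\max_{u\le x}|W_1(u)|\le\alpha\bigr)\asymp e^{-\pi^2x/(8\alpha^2)},$$
which gives $q\asymp\min(\beta,\alpha^2)$. In both parts these formulas show that $q'\asymp q$. Hence $J\asymp q$, and Theorem 1.3 applies. $\Box$

\medskip\noindent
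{\bf Proof of Corollary 1.5.} The thresholds are non-decreasing for large $t$, and their initial values do not matter. Put $u=\log\log t$ and $\nu=\pi^2/(8\alpha^2)$. Let $\tau$ be the exit time of $W_2$ from $(-\beta,\beta)$. By scaling,
$$q\asymp\EE\bigl(e^{-\nu\eta_2(0,u)};\ \tau>u\bigr).$$
Let $k>0$ be the unique solution of $k\beta+\arctan(k/\nu)=\pi$, and put $f(y)=\sin k(\beta-|y|)$. Then $f(y)\asymp\beta-|y|$ on $[-\beta,\beta]$, and $f'(0+)=\nu f(0)$. By the It\^o--Tanaka formula, $\exp(k^2s/2-\nu\eta_2(0,s))f(W_2(s))$, stopped at $\tau$, is a martingale. Thus
$$\EE\bigl(e^{-\nu\eta_2(0,s)}f(W_2(s));\ \tau>s\bigr)=f(0)e^{-k^2s/2}.$$
Taking $s=u$ and using $f\le1$ gives $q\ge ce^{-k^2u/2}$. From a point $y$, the probability of staying in $(-\beta,\beta)$ for a unit of time is at most $Cf(y)$. So taking $s=u-1$ gives $q\le Ce^{-k^2u/2}$.

On $\cK$ we have $t/r^2\ge u/\beta^2$. By \eqref{eval},
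$$J\asymp uq\asymp(\log\log t)(\log t)^{-k^2/2}.$$
Hence \eqref{low} diverges exactly when $k\le\sqrt2$, that is, when $\sqrt2\,\beta+\arctan(\sqrt2/\nu)\ge\pi$. Theorem 1.3 completes the proof. $\Box$

\end{document}
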